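\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\num}{\mathcal{N}}
\newcommand{\OP}{\mathcal{OP}^2}
\newcommand{\lab}{\mathfrak{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Central limit laws of all independences]{The central limit laws of all notions of independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all probability measures which occur in the central limit theorem for some positive universal rule for mixed moments, with neither associativity nor commutativity assumed. They are exactly the vacuum distributions of $A+A^*$, where $A$ is a normalized annihilation operator such that $A^*A$ is dominated by the number operator. The same inequality characterizes the limit Brownian motions. For the independences obtained by iterating a product of two states, we show that the limit laws are exactly the solutions of an explicit differential equation with four parameters. The V-monotone Gaussian distribution is one of them.
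\end{abstract}

\subjclass[2020]{Primary: 46L53. Secondary: 60F05, 47A20.}
\keywords{Non-commutative probability, universal product, central limit theorem, generalized Brownian motion, V-monotone independence}

\maketitle

\section{Introduction}

A notion of independence is a rule which computes mixed moments from marginal ones and sends states to states. If the rule is associative, then it is tensor, free, Boolean, monotone or anti-monotone~\cite{Speicher1997,BGS,Muraki2003,Muraki2013}. Associativity therefore leaves only four central limit laws: normal, semicircular, Bernoulli and arcsine.

Without associativity there are many more. Dacko's V-monotone independence~\cite{Dacko} satisfies only the axioms of universality and normalization, and its limit law is given by the solution of an Abel equation (see also~\cite{Dacko2023}). Other rules and limit laws come from hierarchies, trees and graphs~\cite{LS,JekelLiu,JOW,COY,AMV,GJ}. These results treat one family of rules at a time, and they leave open which laws can appear at all.

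General central limit theorems~\cite{SvW,HL} express the limit moments through a weight on pair partitions, but they do not say which weights come from an independence. In the theory of generalized Brownian motions~\cite{BS1991,BS1996,GM} one starts from the weight, and no independence is provided. The closest earlier results are those of~\cite{CI,AB,ACL}, where every symmetric measure with finite moments is obtained as a central limit. Those schemes use auxiliary states, or special summands, or a convolution which is not derived from a product of states. For rules which apply to arbitrary algebras and use only the marginal states, the answer turns out to be different.

We show that a measure is a central limit law of such rules if and only if it is the vacuum distribution of $A+A^*$, where $A$ is a normalized annihilation operator with
\[
A^*A\le \num
\]
and $\num$ is the number operator (Theorem~\ref{thm:laws}). Equality holds for the canonical bosonic operator. The necessity part allows the rule to change arbitrarily with the number of summands, whereas the sufficiency part produces a single exchangeable rule. It follows that every central limit law is sub-Gaussian, and that every symmetric law of variance one on $[-\sqrt3,\sqrt3]$ occurs, the constant $\sqrt3$ being optimal. For each fixed number of moments the criterion becomes a finite system of linear matrix inequalities. We also characterize the limit weights (Theorem~\ref{thm:weights}). In particular, every multiplicative generalized Brownian motion comes from a unital exchangeable independence.

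The picture becomes rigid if the summands are attached one at a time by a fixed product of two states. The limit law then depends on four real numbers only. We find its differential equation and the exact range of the parameters (Theorem~\ref{thm:ode}). The Boolean, monotone, anti-monotone and V-monotone products are the four corners of a square in the parameter set.

\section{Combinatorial definitions and notation}

We put $I=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Scalar products are linear in the second argument. Two sequences $(i_k)$ and $(j_k)$ in $I^n$ have the same \emph{order pattern} if $i_k<i_l\Leftrightarrow j_k<j_l$. They have the same \emph{kernel} if $i_k=i_l\Leftrightarrow j_k=j_l$. By $\OP(2n)$ we denote the set of \emph{ordered pair partitions} $(\pi,\lab)$, where $\pi$ is a pair partition of $[2n]$ and $\lab\colon\pi\to[n]$ is a bijection. Each block has a left and a right leg.

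\begin{definition}
A \emph{weight} is a complex function $t$ on $\bigcup_n\OP(2n)$ which equals $1$ for $n=0,1$. It is \emph{symmetric} if $t(\pi,\lab)$ does not depend on $\lab$. It is \emph{unital} if its value does not change when a block $\{k,k+1\}$ is deleted, the order of the remaining legs and labels being kept.

If $\mathbf j\in I^{2n}$ is constant on the blocks of $\pi$, then $t(\pi,\mathbf j)$ is the average of $t(\pi,\lab)$ over all $\lab$ such that $\mathbf j(B)<\mathbf j(B')$ implies $\lab(B)<\lab(B')$.
\end{definition}

Let $\mathcal P$ be the free unital $*$-algebra with generators $a_j$, $j\in I$. The \emph{$j$-charge} $n_j(w)$ of a word $w$ is the number of letters $a_j^*$ in $w$ minus the number of letters $a_j$. A word is \emph{balanced} if all its charges are zero and all charges of its final segments are non-negative. By $w_{\pi,\lab}$ we denote the word with $a_{\lab(B)}$ at the left leg and $a^*_{\lab(B)}$ at the right leg of each $B\in\pi$.

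\begin{lemma}\label{lem:grading}
Let $\rho$ be a state on $\mathcal P$ which vanishes on unbalanced words, and let $(\mathcal F,\Omega)$ be its GNS pre-Hilbert space. Then words with different charges give orthogonal vectors, and a word with a negative charge gives zero. Hence $\num_j\,w\Omega=n_j(w)\,w\Omega$ defines a non-negative operator on $\mathcal F$.
\end{lemma}

\begin{proof}
The word $w^*w'$ can be balanced only if $w$ and $w'$ have the same charges and these are non-negative.
\end{proof}

\begin{definition}
For a weight $t$ we define a linear functional $\rho_t$ on $\mathcal P$. If $w$ is a word with the sequence of indices $\mathbf j$, then
\[
\rho_t(w)=\sum_\pi t(\pi,\mathbf j),
\]
where $\pi$ runs over the pair partitions in which every block joins a letter $a_j$ on the left with a letter $a_j^*$ on the right. We call $t$ \emph{positive} if $\rho_t$ is a state, and then we write $\mathcal F_t$ for the GNS space.
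\end{definition}

The functional $\rho_t$ vanishes on unbalanced words, and $\rho_t(w_{\pi,\lab})=t(\pi,\lab)$. One should think of $a_j+a_j^*$ as the increment of a Brownian motion over $[j-1,j]$. Positive symmetric weights are the generalized Brownian motions of~\cite{BS1996,GM}.

\begin{lemma}\label{lem:isometric}
If $t$ is positive and unital, then $a_j^*$ is isometric on $\ker\num_j\subseteq\mathcal F_t$.
\end{lemma}

\begin{proof}
Let $n_j(w)=n_j(w')=0$, and consider a partition contributing to $\rho_t(w^*a_ja_j^*w')$. The letters $a_j$ of $w'$ are paired to the right, so they use up all letters $a_j^*$ of $w'$. In the same way the letters of $w^*$ with index $j$ are paired among themselves. Thus the two middle letters form a block. Deleting it, we get $\rho_t(w^*a_ja_j^*w')=\rho_t(w^*w')$.
\end{proof}

\section{Notions of independence}

A \emph{state} on a $*$-algebra is a linear functional whose unital extension to the unitization is positive. Free products are taken without identification of units. For $B=\{p_1<\ldots<p_q\}$ we write $x_B=x_{p_1}\cdots x_{p_q}$. The following definition expresses universality as in~\cite{Speicher1997} and~\cite[Corollary~3.5]{Dacko}.

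\begin{definition}\label{def:rule}
Let $J\subseteq I$. Suppose that a number $C(\mathbf i,\tau)$ is given for every $\mathbf i\in J^n$ with different neighboring terms and every partition $\tau$ of $[n]$ on whose blocks $\mathbf i$ is constant, and that $C=1$ for $n=1$. For $*$-algebras $\A_i$ with states $\varphi_i$, define a functional on $\bigsqcup_{i\in J}\A_i$ by
\begin{equation}\label{eq:rule}
\Phi(x_1\cdots x_n)=\sum_\tau C(\mathbf i,\tau)\prod_{B\in\tau}\varphi_{\mathbf i(B)}(x_B),\qquad x_k\in\A_{i_k}.
\end{equation}
We call $C$ a \emph{rule} on $J$ if $\Phi$ is always a state.

A \emph{notion of independence} is a rule on $I$ whose coefficients depend on $\mathbf i$ only through its order pattern. It is \emph{exchangeable} if they depend only on the kernel. A rule is \emph{unital} if $\Phi(u\one_iu')=\Phi(uu')$ for all $u,u'$ whenever $\A_i$ has a unit $\one_i$ with $\varphi_i(\one_i)=1$.
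\end{definition}

The five associative independences and the V-monotone one are notions of independence in this sense. The graph-dependent mixtures of~\cite{JOW,COY,AMV,GJ} are rules on finite sets.

By multiplying neighboring letters from the same algebra, we get a formula of the form~\eqref{eq:rule} for every sequence $\mathbf i$. Two consequences will be used often. Suppose that all $x_k$ are centered.
\begin{itemize}
\item If some index occurs exactly once, then $\Phi(x_1\cdots x_n)=0$.
\item If every index occurs exactly twice, and $\pi$ is the corresponding pair partition, then $\Phi(x_1\cdots x_n)$ equals $\prod_{\{k<l\}\in\pi}\varphi_{i_k}(x_kx_l)$ times a constant which depends only on the rule and on $\mathbf i$.
\end{itemize}
For a notion of independence, this constant depends only on the ordered pair partition defined by $\mathbf i$. We call it the \emph{weight of the independence}.

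The weight of an exchangeable independence is symmetric. The weight of a unital independence is unital. Indeed, if $x^2$ is the only letter from $\A_i$ in a word, then by~\eqref{eq:rule} it may be replaced by $\varphi_i(x^2)\one_i$.

The next lemma is the source of all restrictions on the limit laws. Equip $M_2(\C)$, with matrix units $e_{rs}$, $r,s\in\{0,1\}$, with the state $\varphi(x)=x_{00}$, and put $b=e_{01}$. Then $b$ is centered, $\varphi(bb^*)=1$ and $\varphi(b^*b)=\varphi(b^2)=0$.

\begin{lemma}\label{lem:domination}
Consider any rule on $J$, take $\A_i=M_2(\C)$, and let $b_i\in\A_i$ be the copy of $b$. Then $\Phi$ vanishes on unbalanced words in the $b_i$ and $b_i^*$. If $J_0\subseteq J$ has $N$ elements and $B=N^{-1/2}\sum_{i\in J_0}b_i$, then in the GNS space
\[
\|B^*\Omega\|=1\qquad\text{and}\qquad B^*B\le\sum_{i\in J_0}\num_i .
\]
\end{lemma}

\begin{proof}
The only words in $b$ and $b^*$ on which $\varphi$ does not vanish are the powers of $bb^*$. A word which splits into such subwords is balanced, so the first claim follows from~\eqref{eq:rule}. Lemma~\ref{lem:grading} then provides the operators $\num_i$ and shows that the vectors $b_i^*\Omega$ are orthonormal.

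The operator $b_i^*b_i$ is a projection which preserves all charges. It vanishes on $\ker\num_i$, because there are no vectors of negative charge. Hence $b_i^*b_i\le\num_i$. By the Cauchy--Schwarz inequality,
\[
\|By\|^2\le\sum_{i\in J_0}\|b_iy\|^2\le\sum_{i\in J_0}\langle y,\num_iy\rangle . \qedhere
\]
\end{proof}

\section{Hilbert space realization}

We first build rules from partial isometries. As in the universal lifts of~\cite{GHU}, operators are split into blocks with respect to the cyclic vector.

Let $L$ be a Hilbert space with a unit vector $\Omega$. For $j\in J$, let $v_j$ be a partial isometry on $L$ such that
\begin{equation}\label{eq:pi}
v_j^2=0,\qquad v_jv_j^*\Omega=\Omega .
\end{equation}
The operators $e^j_{00}=v_jv_j^*$, $e^j_{01}=v_j$, $e^j_{10}=v_j^*$ and $e^j_{11}=v_j^*v_j$ multiply like matrix units. Let $q_0^j$ and $q_1^j$ be projections on $L$ with $q^j_re^j_{rr}=0$.

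Given $(\A_j,\varphi_j)$, let $(H_j,\sigma_j,\xi_j)$ be the algebraic GNS triple of the unitization. Let $P_0^j$ be the projection onto $\C\xi_j$, and let $P_1^j=1-P_0^j$. For $x\in\A_j$ define an operator on $L\otimes H_j\otimes H_j$ by
\begin{equation}\label{eq:lambda}
\lambda_j(x)=\sum_{r,s}e^j_{rs}\otimes P^j_r\sigma_j(x)P^j_s\otimes1+\sum_rq^j_r\otimes P^j_r\otimes\sigma_j(x).
\end{equation}
We let it act on the algebraic tensor product $L\otimes\bigotimes_j(H_j\otimes H_j)$, taken with respect to the vectors $\xi_j\otimes\xi_j$. The vacuum vector of this space is $\Omega\otimes\bigotimes_j(\xi_j\otimes\xi_j)$.

\begin{proposition}\label{prop:lift}
The maps $\lambda_j$ are $*$-homomorphisms, and the vacuum state defines a rule on $J$. It is unital if $q_r^j=1-e^j_{rr}$ for all $j$ and $r$.

If $J=I$ and the expectations in $\Omega$ of the words in $v_j,v_j^*,q^j_r$ depend on the indices only through their order pattern (their kernel), then the rule is a notion of independence (an exchangeable one).
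\end{proposition}

\begin{proof}
Each of the two sums in~\eqref{eq:lambda} is a $*$-homomorphism. Their products vanish, since $q^j_re^j_{rs}=0$. Thus the vacuum expectation is a state on the free product. Its marginals are the $\varphi_j$, since $e^j_{00}\Omega=\Omega$ and $q_0^j\Omega=0$.

Expand the expectation of $\lambda_{i_1}(x_1)\cdots\lambda_{i_n}(x_n)$ by~\eqref{eq:lambda}, and substitute $P_1^j=1-P_0^j$. Every projection $P^j_0$ cuts an expectation on $H_j$ into two factors, so we arrive at an expression of the form~\eqref{eq:rule}. Each coefficient is a linear combination of expectations in $\Omega$ of products whose $k$-th factor is some $e^{i_k}_{rs}$ or $q^{i_k}_r$. The constants in this combination depend only on the kernel of $\mathbf i$. This proves the invariance statements.

Finally, if $q_r^j=1-e^j_{rr}$ and $\varphi_j(\one_j)=1$, then $\sigma_j(\one_j)=1$ and $\lambda_j(\one_j)=1$.
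\end{proof}

Central limits supply contractions rather than partial isometries. We now show that this is enough.

\begin{definition}\label{def:system}
A \emph{system of contractions} consists of a Hilbert space $K=\bigoplus_SK_S$, where $S$ runs over the finite subsets of $I$, a unit vector $\Omega\in K_\emptyset$, and contractions $c_j$, $j\in I$, such that:
\begin{itemize}
\item[(a)] $c_j^*K_S\subseteq K_{S\cup\{j\}}$ if $j\notin S$, and $c_j^*K_S=0$ if $j\in S$;
\item[(b)] $\|c_j^*\Omega\|=1$;
\item[(c)] for every word $w$, the number $\langle\Omega,w(c)\Omega\rangle$ depends on the indices of $w$ only through their order pattern.
\end{itemize}
Here $w(c)$ is obtained by substituting $c_j$ for $a_j$. The system is \emph{exchangeable} if (c) holds for kernels. It is \emph{isometric} if $c_j^*$ is isometric on $K_S$ whenever $j\notin S$.
\end{definition}

\begin{proposition}\label{prop:dilation}
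For every system of contractions there is a notion of independence with the weight
\[
t(\pi,\lab)=\langle\Omega,w_{\pi,\lab}(c)\Omega\rangle .
\]
It is exchangeable if the system is exchangeable, and unital if the system is isometric.
\end{proposition}

\begin{proof}
We complete each $c_j$ to a partial isometry as in~\cite{HM}, but we give each index its own defect space. Let $(\eta_j)$ be the standard basis of $\ell^2(I)$, and let $L=K\oplus(K\otimes\ell^2(I))$. Denote by $\Pi_j$ the projection onto $\bigoplus_{S\ni j}K_S$, so that $c_j^*c_j\le\Pi_j$. Put
\[
d_jy=\big((\Pi_j-c_j^*c_j)^{1/2}y\big)\otimes\eta_j\quad(y\in K),\qquad v_j=c_j+d_j,
\]
where $c_j$, $d_j$ and $\Pi_j$ are extended by zero to $L$. Then $v_j^*v_j=\Pi_j$ and $\Pi_jv_j=0$. Thus $v_j$ is a partial isometry with $v_j^2=0$. For $y\in K$ we have $v_j^*y=c_j^*y$, and hence
\begin{equation}\label{eq:fixed}
\|c_j^*y\|=\|y\|\quad\Longrightarrow\quad v_jv_j^*y=y .
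\end{equation}
In particular,~\eqref{eq:pi} holds. We apply Proposition~\ref{prop:lift} with $q^j_r=1-e^j_{rr}$ if the system is isometric, and with $q^j_r=0$ otherwise.

\textbf{Step $1^\circ$: invariance.} The range of $d_j$ lies in $K\otimes\eta_j$. This subspace is orthogonal to $\Omega$, and among the operators $c_i,c_i^*,d_i,d_i^*$ only $d_j^*$ can be non-zero on it. Moreover, $d_j^*$ vanishes on $K$. Hence, when we expand the expectation of a word in the $v_j$ and $v_j^*$, only those terms survive in which all letters $d$ and $d^*$ occur in adjacent pairs
\[
d_j^*d_j=\Pi_j-c_j^*c_j .
\]
The projection $\Pi_j$ acts on $w(c)\Omega$ as $1$ if $n_j(w)=1$, and as $0$ otherwise. Therefore the invariance (c), for order patterns or for kernels, passes from $(c_j)$ to $(v_j)$.

\textbf{Step $2^\circ$: the weight.} Take centered self-adjoint variables of variance one, placed according to $(\pi,\lab)$. Expand their mixed moment by~\eqref{eq:lambda}, and take the expectation in each $H_j\otimes H_j$. There are three cases for the two legs with index $j$.
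\begin{itemize}
\item If both legs use the first sum in~\eqref{eq:lambda}, the only surviving term has $v_j$ at the left leg and $v_j^*$ at the right leg.
\item If exactly one leg uses the second sum, we get zero, since the variable is centered.
\item If both legs use the second sum, we get $q^j_0$ at both legs.
\end{itemize}
The term without any $q^j_0$ is $\langle\Omega,w_{\pi,\lab}(v)\Omega\rangle$. In this word $v_j^*$ stands to the right of $v_j$, so no pair $d_j^*d_j$ can occur. By Step $1^\circ$, the term equals $\langle\Omega,w_{\pi,\lab}(c)\Omega\rangle$.

The other terms are present only in the isometric case. Consider such a term, and its rightmost letter of the form $q^j_0=1-v_jv_j^*$. It acts on a vector $y+y'$, where $y\in K_S$ with $j\notin S$, and $y'$ is zero or belongs to $K\otimes\eta_i$ for an index $i$ whose two legs have already acted. By~\eqref{eq:fixed}, $q_0^jy=0$. All remaining letters have indices different from $i$, so they act on $K\otimes\eta_i$ as $0$ or $1$. Thus $y'$ does not contribute either, and the term vanishes.
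\end{proof}

\section{Central limit theorem}

Let all $(\A_i,\varphi_i)$ be copies of $(\A,\varphi)$, and let $x^{(i)}\in\A_i$ be the copy of $x\in\A$. Put
\[
S_{j,N}(x)=\frac1{\sqrt N}\sum_{i=(j-1)N+1}^{jN}x^{(i)},\qquad S_N(x)=S_{1,N}(x).
\]
The following fact is standard (see~\cite{SvW,HL}). We recall its proof, since the same counting will be used again.

\begin{proposition}\label{prop:clt}
For a notion of independence with weight $t$ and centered $x_1,\ldots,x_n\in\A$, we have
\[
\lim_{N\to\infty}\Phi\big(S_{j_1,N}(x_1)\cdots S_{j_n,N}(x_n)\big)=\sum_\pi t(\pi,\mathbf j)\prod_{\{k<l\}\in\pi}\varphi(x_kx_l),
\]
where $\pi$ runs over the pair partitions on whose blocks $\mathbf j$ is constant.
\end{proposition}

\begin{proof}
Expand the product into mixed moments. These take finitely many values, and they vanish if some index occurs once. Among the remaining sequences, only $O(N^{(n-1)/2})$ contain an index three or more times. For a given $\pi$ there are $N^{n/2}(1+o(1))$ sequences with kernel $\pi$, and all labelings $\lab$ compatible with $\mathbf j$ occur equally often among them.
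\end{proof}

In particular, if $x$ is centered and self-adjoint with variance one, then the moments of $S_N(x)$ converge to
\begin{equation}\label{eq:moments}
m_{2n}=\frac1{n!}\sum_{(\pi,\lab)\in\OP(2n)}t(\pi,\lab),\qquad m_{2n+1}=0 .
\end{equation}
We will see that these moments determine a unique probability measure. We call it the \emph{central limit law} of the independence. We first describe all possible weights.

\begin{theorem}\label{thm:weights}
For a weight $t$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $t$ is the weight of a notion of independence;
\item[(ii)] $t$ is positive, and $a_j^*a_j\le\num_j$ on $\mathcal F_t$ for all $j$;
\item[(iii)] $t$ is positive, and $a_j^*$ is contractive on $\ker\num_j$ for all $j$.
\end{itemize}
If they hold, the independence can be chosen exchangeable if $t$ is symmetric, unital if $t$ is unital, and with both properties if $t$ has both.
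\end{theorem}

\begin{proof}
Assume (i), and put $B_j=S_{j,N}(b)$. By Proposition~\ref{prop:clt}, the states $p\mapsto\Phi(p(B))$ on $\mathcal P$ converge pointwise to $\rho_t$. Hence $t$ is positive. If $p$ is a combination of words of $j$-charge $n\geq0$, then Lemma~\ref{lem:domination} gives
\[
\Phi\big(p(B)^*B_j^*B_jp(B)\big)\le n\,\Phi\big(p(B)^*p(B)\big).
\]
Letting $N\to\infty$, we obtain (ii).

Assume (ii). Then $a_j$ is a contraction from the space $\{\num_j=1\}$ to $\ker\num_j$. Its adjoint is the restriction of $a_j^*$, so (iii) holds.

Assume (iii). Let $K_S$ be the completion of the subspace of $\mathcal F_t$ on which $\num_j=1$ for $j\in S$ and $\num_j=0$ for $j\notin S$. Define $c_j^*$ on $K_S$ as the extension of $a_j^*$ if $j\notin S$, and as zero if $j\in S$. Then $c_j$ is a contraction which extends $a_j$ on each $K_S$, and $\|c_j^*\Omega\|^2=\rho_t(a_ja_j^*)=1$.

The number $\langle\Omega,w(c)\Omega\rangle$ equals $\rho_t(w)$ if all charges of all final segments of $w$ belong to $\{0,1\}$. Otherwise it equals zero. We thus have a system of contractions with $\langle\Omega,w_{\pi,\lab}(c)\Omega\rangle=t(\pi,\lab)$. It is exchangeable if $t$ is symmetric. By Lemma~\ref{lem:isometric}, it is isometric if $t$ is unital. Proposition~\ref{prop:dilation} completes the proof.
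\end{proof}

\begin{corollary}
A weight comes from a unital notion of independence if and only if it is positive and unital. In particular, every multiplicative generalized Brownian motion is the central limit of a unital exchangeable independence.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:isometric}, a positive unital weight satisfies (iii). Multiplicativity in the sense of~\cite{BS1996} means that $t$ factorizes whenever some blocks fill an interval of legs. Such a weight is unital.
\end{proof}

For multiplicative weights, a bound of the type (ii) appears in~\cite{GM}. For the $q$-Brownian motion of~\cite{BS1991}, a central limit theorem with random commutation signs is due to Speicher~\cite{Speicher1992}.

\section{Gaussian operators}

We now pass from weights to measures.

\begin{definition}
A \emph{subcanonical triple} $(E,A,\Omega)$ consists of an algebraic direct sum $E=\bigoplus_{n\ge0}E_n$ of Hilbert spaces, an operator $A$ on $E$, and a unit vector $\Omega\in E_0$, such that
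\[
AE_0=0,\qquad AE_n\subseteq E_{n-1},\qquad \big\|A|_{E_n}\big\|^2\le n,\qquad\|A^*\Omega\|=1 .
\]
We call $A+A^*$ the associated \emph{Gaussian operator}.
\end{definition}

The bound on the norms says that $A^*A\le\num$, where $\num=n$ on $E_n$. In the next lemma $a$ is a single generator.

\begin{lemma}\label{lem:compact}
The functionals $\ell(p)=\langle\Omega,p(A,A^*)\Omega\rangle$ of subcanonical triples are exactly the states on $\C\langle a,a^*\rangle$ which vanish on unbalanced words and satisfy $\ell(aa^*)=1$ and
\[
\ell(p^*a^*ap)\le n\,\ell(p^*p)
\]
for all $p$ of charge $n\ge0$. They form a compact set under pointwise convergence. The odd moments of a Gaussian operator vanish, and the even ones satisfy $m_{2n}\le(2n-1)!!$.
\end{lemma}

\begin{proof}
The listed conditions are clearly necessary, and they are closed. If they hold, we obtain a triple from Lemma~\ref{lem:grading} by completing the subspaces of fixed charge.

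For a balanced word $w$, the number $|\ell(w)|$ is at most the product of the norms of the restrictions of $A$ and $A^*$ which occur in $w$. It is therefore at most the value of $w$ for the canonical operator, given by $E_n=\C$ and $A|_{E_n}=\sqrt n$. This proves compactness. It also proves the moment bound, since the canonical Gaussian operator has the standard normal distribution.
\end{proof}

By Carleman's criterion, the moments of a Gaussian operator determine a unique probability measure, its \emph{distribution}. We are ready to prove the main theorem.

\begin{theorem}\label{thm:laws}
For a probability measure $\mu$ with finite moments, the following conditions are equivalent:
\begin{itemize}
\item[(i)] there are a centered self-adjoint variable $x$ of variance one and, for every $N$, a rule on $[N]$, such that the moments of $S_N(x)$ computed with the $N$-th rule converge to those of $\mu$;
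\item[(ii)] $\mu$ is the central limit law of an exchangeable notion of independence;
\item[(iii)] $\mu$ is the distribution of the Gaussian operator of a subcanonical triple.
\end{itemize}
Moreover, $\mu$ is the central limit law of a unital notion of independence if and only if the triple can be chosen with $AA^*=1$ on $E_0$. In that case the independence can be chosen both unital and exchangeable.
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is clear.

\textbf{(i)$\Rightarrow$(iii).} Fix $n$. A mixed moment of order $n$ of the copies of $x$ depends only on the rule, the indices, and the first $n$ moments of $x$. By Gauss quadrature, these are also the moments of a self-adjoint element $\tilde x$ of a finite-dimensional $C^*$-algebra. Since $*$-representations of such an algebra are contractive, the mixed moments are bounded by $\|\tilde x\|^n$, whatever the rule is. The counting in Proposition~\ref{prop:clt} now gives
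\[
\Phi\big(S_N(x)^n\big)=\Phi\big(S_N(b+b^*)^n\big)+O(N^{-1/2}),
\]
because the terms given by pair partitions are the same on both sides.

We have $S_N(b+b^*)=B+B^*$ with $B=S_N(b)$. By Lemma~\ref{lem:domination}, the functional $p\mapsto\Phi(p(B,B^*))$ satisfies the conditions of Lemma~\ref{lem:compact}. A convergent subsequence of these functionals gives the required triple.

\textbf{(iii)$\Rightarrow$(ii).} Define contractions
\[
T_n=\frac{A^*|_{E_n}}{\sqrt{n+1}}\colon E_n\to E_{n+1},\qquad \Delta_n=(1-T_n^*T_n)^{1/2}.
\]
For a finite set $R\subseteq I$ with $|R|\ge2$ and for $j\in R$, let $u_{R,j}\in\ell^2(R)$ be the normalization of $\eta_j-|R|^{-1}\sum_{i\in R}\eta_i$. Then
\begin{equation}\label{eq:cancel}
\sum_{j\in R}u_{R,j}=0 .
\end{equation}
Put
\[
K_S=E_{|S|}\oplus\bigoplus_{R\subseteq S,\ |R|\ge2}E_{|R|-1}\otimes\ell^2(R),
\]
and write $y_S$ for a vector $y\in E_{|S|}$ regarded as an element of $K_S$. For $j\notin S$ and $|S|=n$, define
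\[
c_j^*y_S=(T_ny)_{S\cup\{j\}}+\Delta_ny\otimes u_{S\cup\{j\},j}.
\]
The second term lies in the summand $R=S\cup\{j\}$, and it is omitted if $n=0$. On a summand $R$ of $K_S$, let $c_j^*$ be the identity map onto the summand $R$ of $K_{S\cup\{j\}}$. For $j\in S$, let $c_j^*K_S=0$.

If $j\notin S\ne\emptyset$, then $c_j^*$ is isometric on $K_S$. On $K_\emptyset$ it acts as $T_0$. The permutations of $I$ act on $K$ by unitaries which fix $\Omega$ and permute the $c_j$. Hence we have an exchangeable system of contractions, which is isometric if $AA^*=1$ on $E_0$. Proposition~\ref{prop:dilation} yields a notion of independence, and it remains to identify its central limit law.

Let $C_N=N^{-1/2}\sum_{j\le N}c_j$. The expectations of words in the $c_j$ and $c_j^*$ are bounded by $1$, and they vanish on unbalanced words. By the counting in Proposition~\ref{prop:clt}, the moments~\eqref{eq:moments} are therefore given by
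\[
m_k=\lim_{N\to\infty}\langle\Omega,(C_N+C_N^*)^k\Omega\rangle .
\]
For $n\le N$, embed $E_n$ isometrically into $K$ by
\[
y^{[N]}=\binom Nn^{-1/2}\sum_{S\subseteq[N],\ |S|=n}y_S .
\]
When we apply $\sum_{j\le N}c_j^*$ to this vector, each subset of $[N]$ with $n+1$ elements is reached $n+1$ times, and the terms with $\Delta_n$ cancel by~\eqref{eq:cancel}. Also, $c_jy_S=(T_{n-1}^*y)_{S\setminus\{j\}}$ for $j\in S$, and each subset with $n-1$ elements is reached $N-n+1$ times. Thus, for $n<N$,
\[
C_N^*\,y^{[N]}=\sqrt{1-\tfrac nN}\;(A^*y)^{[N]},\qquad C_N\,y^{[N]}=\sqrt{1-\tfrac{n-1}N}\;(Ay)^{[N]} .
\]
It follows that $m_k=\langle\Omega,(A+A^*)^k\Omega\rangle$, which proves (ii) and the sufficiency part of the last assertion.

Finally, consider a unital independence with weight $t$. By Theorem~\ref{thm:weights}, the operator $a_1$ on the subspace of $\mathcal F_t$ generated from $\Omega$ by $a_1$ and $a_1^*$ gives a subcanonical triple. Its Gaussian operator has the moments~\eqref{eq:moments}. By Lemma~\ref{lem:isometric}, $AA^*=1$ on $E_0$.
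\end{proof}

We say that $\mu$ is a \emph{central limit law} if it satisfies these conditions. Recall that the Jacobi parameters of a symmetric measure are defined by the recurrence $xp_n=\sqrt{\omega_{n+1}}\,p_{n+1}+\sqrt{\omega_n}\,p_{n-1}$ for its orthonormal polynomials. The recurrence terminates if the support is finite.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{itemize}
\item[(a)] Every central limit law is symmetric and satisfies
\[
\int e^{sx}\,d\mu(x)\le e^{s^2/2}\qquad(s\in\mathbb R).
\]
\item[(b)] Every symmetric measure with $\omega_1=1$ and $\omega_n\le n$ for all $n$ is the central limit law of a unital exchangeable independence.
\item[(c)] The same is true for every symmetric measure of variance one supported in $[-\sqrt3,\sqrt3]$. The constant $\sqrt3$ cannot be increased.
\item[(d)] A pair $(m_4,m_6)$ consists of the moments of a central limit law if and only if $1\le m_4\le3$ and $m_4^2\le m_6\le7m_4-6$.
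\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:compact}. For (b), take $E_n=\C p_n$ and $Ap_n=\sqrt{\omega_n}\,p_{n-1}$.

In (c) we have $\omega_n+\omega_{n+1}=\int x^2p_n^2\,d\mu\le3$. Hence $\omega_2\le2$ and $\omega_n\le3$ for all $n$, so (b) applies. For $r>\sqrt3$, the symmetric measure of variance one on $\{-r,0,r\}$ has $m_4=r^2>3$, which is excluded by Lemma~\ref{lem:compact}.

For (d), let $y=A^*\Omega$ and $s=\|A^*y\|^2\le2$. Since $\|Ay\|\le1$ and $\langle\Omega,Ay\rangle=1$, we have $Ay=\Omega$. Therefore $m_4=1+s$ and
\[
m_6=\|y+AA^*y\|^2+\|(A^*)^2y\|^2\le(1+2s+2s)+3s=7m_4-6 .
\]
The bound $m_4^2\le m_2m_6$ is the Cauchy--Schwarz inequality. Conversely, direct sums of triples show that the central limit laws form a convex set. By (b) with $\omega_3=0$, the arc $m_6=m_4^2$, $1\le m_4\le3$, is attained. The normal law gives the point $(3,15)$. The convex hull of this arc and this point is the whole region.
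\end{proof}

\begin{example}
After centering and scaling, the uniform distribution is supported in $[-\sqrt3,\sqrt3]$ and the Cantor distribution in $[-\sqrt2,\sqrt2]$. Each of them is therefore the central limit law of a unital exchangeable independence.
\end{example}

Part (d) has a counterpart for any number of moments. Its proof is in the spirit of the convex Positivstellensatz of~\cite{HKM}.

\begin{proposition}
Let $d\ge1$. Real numbers $m_1,\ldots,m_{2d}$ are the first moments of a central limit law if and only if there is a linear functional $\ell$ on the polynomials in $a,a^*$ of degree at most $2d$ such that:
\begin{itemize}
\item[(a)] $\ell(1)=\ell(aa^*)=1$, and $\ell$ vanishes on unbalanced words;
\item[(b)] $\ell(p^*p)\ge0$ if $\deg p\le d$;
\item[(c)] $\ell(p^*a^*ap)\le n\,\ell(p^*p)$ and $\ell(p^*aa^*p)\le(n+1)\,\ell(p^*p)$ if $\deg p<d$ and $p$ has charge $n\ge0$;
\item[(d)] $m_k=\ell((a+a^*)^k)$ for $k\le2d$.
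\end{itemize}
A measure with finite moments is a central limit law if and only if it passes this test for every $d$.
\end{proposition}

\begin{proof}
Necessity is clear. Given $\ell$, consider the polynomials of degree at most $d$, modulo the null space of $\ell(p^*q)$. By (a) and (b), they form a graded Hilbert space $\bigoplus_{n\geq0}E_n$. Let $D_n\subseteq E_n$ be the image of the polynomials of degree less than $d$.

By (c), left multiplication defines operators $a\colon D_n\to E_{n-1}$ and $a^*\colon D_{n-1}\to E_n$ of norm at most $\sqrt n$. They satisfy $\langle y,ay'\rangle=\langle a^*y,y'\rangle$ for $y\in D_{n-1}$ and $y'\in D_n$. They thus prescribe the first column and the first row of a $2\times2$ block operator from $D_n\oplus D_n^\perp$ to $D_{n-1}\oplus D_{n-1}^\perp$.

Parrott's theorem~\cite{Parrott} says that if the first row and the first column of such a block operator have norms at most $\sqrt n$, then the missing entry can be chosen so that the whole operator has norm at most $\sqrt n$. We obtain a subcanonical triple in which $w(A,A^*)\Omega$ is the class of $w$ for every word of length at most $d$. Its Gaussian operator has the required moments. The last assertion follows from the compactness in Lemma~\ref{lem:compact}.
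\end{proof}

\section{Iterated products and the Cauchy transform}

A rule on $\{1,2\}$ is a product $\varphi_1\odot\varphi_2$ of two states. Its \emph{iteration} is given by
\[
(\cdots((\varphi_1\odot\varphi_2)\odot\varphi_3)\cdots)\odot\varphi_N .
\]
Since $\odot$ preserves the marginals, an index which does not occur in a word has no effect on its expectation. Hence the iteration is a notion of independence. We will find all central limit laws which arise in this way.

Let $\A_1$ and $\A_2$ have units $\one_1$ and $\one_2$, with $\varphi_i(\one_i)=1$. Then $\one_i\Omega=\Omega$ in the GNS space of $\Phi=\varphi_1\odot\varphi_2$. We write $\varphi$ for $\varphi_1$, and for $p,q,r\in\A_1$ we put
\[
p^\circ=p-\varphi(p)\one_1,\qquad\kappa(p,r)=\varphi(p^\circ r^\circ),\qquad\kappa(p,q,r)=\varphi(p^\circ qr^\circ).
\]

\begin{lemma}\label{lem:parameters}
For every product $\odot$ there are constants $\alpha,\beta,\delta,\varepsilon\in\mathbb R$ and $\zeta\in\C$ such that
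\begin{align}
\Phi(pyr)&=\varphi_2(y)\big[\varphi(p)\varphi(r)+\alpha\,\kappa(p,r)\big],\label{eq:first}\\
\Phi(pYqYr)&=\beta\,\varphi(p)\varphi(q)\varphi(r)+\delta\,\varphi(q)\kappa(p,r)+\varepsilon\,\kappa(p,q,r)\notag\\
&\qquad+\bar\zeta\,\kappa(p,q)\varphi(r)+\zeta\,\varphi(p)\kappa(q,r)\label{eq:second}
\end{align}
for all $y\in\A_2$ and all centered self-adjoint $Y\in\A_2$ of variance one. With $\theta=\operatorname{Re}\zeta$, we have
\begin{equation}\label{eq:range}
\alpha,\beta\in[0,1],\qquad\delta,\varepsilon\ge0,\qquad\delta+\varepsilon\le\alpha,\qquad\theta^2\le\beta\varepsilon .
\end{equation}
Conversely, all $(\alpha,\beta,\delta,\varepsilon,\theta)$ satisfying~\eqref{eq:range} occur.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:first} follows from~\eqref{eq:rule}. The coefficient of $\varphi(p)\varphi(r)$ is found by taking $p=r=\one_1$. In~\eqref{eq:second} the two letters $Y$ must form a block. There remain five partitions of $\{p,q,r\}$, and their contributions span the same space as the five expressions displayed. The last two coefficients are conjugate because $\Phi$ is hermitian.

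To prove~\eqref{eq:range}, let $\A_1$ be the algebra of functions on $\{-1,0,1\}$, with the masses $s/2$, $1-s$, $s/2$, where $0<s<1$. Let $r$ be the identity function, and let $\chi=r^2$. Then
\[
\alpha s=\|\one_2r\Omega\|^2=\|Yr\Omega\|^2,\qquad\beta=\|\one_1Y\Omega\|^2,
\]
so $\alpha,\beta\in[0,1]$. Next,
\[
\|\chi Yr\Omega\|^2=\varepsilon s+\delta s^2,\qquad\|(\one_1-\chi)Yr\Omega\|^2=\delta s(1-s).
\]
This gives $\delta\ge0$ and, for $s\to0$, also $\varepsilon\ge0$. The sum of these two numbers is at most $\|Yr\Omega\|^2$, so $\delta+\varepsilon\le\alpha$. Finally,
\[
\zeta s=\Phi(YrYr)=\langle rY\Omega,\chi Yr\Omega\rangle,\qquad\|rY\Omega\|^2=\beta s .
\]
Hence $|\zeta|^2\le\beta(\varepsilon+\delta s)$, and we let $s\to0$.

For the converse, let $L$ have the orthonormal basis
\[
\Omega,\quad f_1,f_2,\quad g_1,g_2,g_3,\quad h_1,h_2,h_3,h_4 .
\]
Choose real $\gamma_1,\gamma_2$ with $\gamma_1^2+\gamma_2^2=\varepsilon$ and $\sqrt\beta\,\gamma_1=\theta$. Define unit vectors $f,g,h$ by
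\begin{gather*}
f=\sqrt\alpha\,f_1+\sqrt{1-\alpha}\,f_2,\qquad g=\sqrt\beta\,g_1+\sqrt{1-\beta}\,g_3,\\
\sqrt\alpha\,h=\gamma_1h_1+\gamma_2h_2+\sqrt\delta\,h_3+\sqrt{\alpha-\delta-\varepsilon}\,h_4,
\end{gather*}
with $h=h_4$ if $\alpha=0$. Let $v_1^*$ send $\Omega,g_1,g_2$ to $f,h_1,h_2$, and let $v_2^*$ send $\Omega,f_1$ to $g,h$. Both operators vanish on the other basis vectors. Let $q^1_1$ be the projection onto $\C h_3$, and let the other $q^j_r$ be zero.

Apply Proposition~\ref{prop:lift}. For centered $r$, the vectors $r\Omega$, $Y\Omega$, $Yr\Omega$ and $rY\Omega$ are simple tensors whose $L$-components are $f$, $g$, $\sqrt\alpha\,h$ and $\sqrt\beta\,h_1$, respectively. By~\eqref{eq:lambda}, the five constants of this product are
\[
\|e^2_{00}f\|^2,\quad\|e^1_{00}g\|^2,\quad\alpha\|q^1_1h\|^2,\quad\alpha\|e^1_{11}h\|^2,\quad\sqrt{\alpha\beta}\,\langle h_1,h\rangle .
\]
These are equal to $\alpha,\beta,\delta,\varepsilon,\theta$.
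\end{proof}

For a moment sequence $(m_n)$, let $G(z)=\sum_{n\ge0}m_nz^{-n-1}$ be its Cauchy transform, regarded as a formal series, and let $F=1/G$.

\begin{theorem}\label{thm:ode}
A probability measure with finite moments is the central limit law of an iterated product if and only if
\begin{multline}\label{eq:ode}
\frac{\varepsilon F''+zF'-F}2=\frac{1-\beta+(\alpha-\delta-\varepsilon)(F'-1)}z\\
+\frac{\beta+(\delta+2\theta)(F'-1)+\varepsilon(F'-1)^2}F
\end{multline}
for some parameters satisfying~\eqref{eq:range}. For a given product, the parameters are those of Lemma~\ref{lem:parameters}. The equation determines all moments, so the law depends only on the four numbers $\beta$, $\varepsilon$, $\alpha-\delta$ and $\delta+2\theta$.
\end{theorem}

\begin{proof}
Let $X\in\A_1$ be self-adjoint with Cauchy transform $G$, and let $Y$ be as in Lemma~\ref{lem:parameters}. We group the terms of $\Phi((X+Y)^n)$ according to their degree $k$ in $Y$. The part of degree $k$ is a homogeneous polynomial of total order $n-k$ in the moments of $X$, and it vanishes for $k=1$. Denote the part of degree two by $\Lambda_n$.

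Let $R=(z-X)^{-1}$, expanded in powers of $1/z$ in the unitization of the free product. Let $r$ be the same series computed in $\A_1$. Then $R=r+(1-\one_1)/z$, and $(1-\one_1)\Omega=0$. Therefore
\[
\sum_n\Lambda_nz^{-n-1}=\Phi(RYRYR)=\Phi(rYrYr)+\frac{\Phi(rY^2r)-\Phi(rY\one_1Yr)}z .
\]
We have $\varphi(r)=G$, $\varphi(r^2)=-G'$ and $\varphi(r^3)=G''/2$. Hence
\begin{align*}
\kappa_2&:=\kappa(r,r)=-G'-G^2=G^2(F'-1),\\
\kappa_3&:=\kappa(r,r,r)=\tfrac12G''+2GG'+G^3=G^3(F'-1)^2-\tfrac12G^2F'' .
\end{align*}
Formulas~\eqref{eq:first} and~\eqref{eq:second} now give
\begin{equation}\label{eq:generator}
\sum_n\Lambda_nz^{-n-1}=\beta G^3+(\delta+2\theta)G\kappa_2+\varepsilon\kappa_3+\frac{(1-\beta)G^2+(\alpha-\delta-\varepsilon)\kappa_2}z .
\end{equation}

Let $x$ be centered and self-adjoint with variance one. Denote by $m_n(N)$ the moments of $x^{(1)}+\cdots+x^{(N)}$ for the iterated product. By Proposition~\ref{prop:clt}, $m_n(N)=N^{n/2}(m_n+o(1))$, where $m_n$ are the moments of the central limit law. Apply the expansion above to this sum and to $Y=x^{(N+1)}$. The parts of degree $k\ge3$ are $O(N^{(n-3)/2})$, so
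\[
m_n(N+1)-m_n(N)=N^{n/2-1}\big(\Lambda_n(m_1,\ldots,m_{n-2})+o(1)\big)
\]
for $n\ge2$. Summing over $N$, we obtain
\begin{equation}\label{eq:recurrence}
\tfrac n2\,m_n=\Lambda_n(m_1,\ldots,m_{n-2}).
\end{equation}
This also holds for $n=0,1$, where $\Lambda_n=0$. The generating series of the left-hand side is
\[
-\tfrac12(zG)'=\tfrac12G^2(zF'-F).
\]
Comparing it with~\eqref{eq:generator} and dividing by $G^2$, we see that~\eqref{eq:recurrence} is equivalent to~\eqref{eq:ode}. The recurrence~\eqref{eq:recurrence} has exactly one solution with $m_0=1$. The converse part of Lemma~\ref{lem:parameters} finishes the proof.
\end{proof}

\begin{example}
The parameters of the best known products are given below. The V-monotone row is read off from~\cite[Example~3.6]{Dacko}.
\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
product & $\alpha$ & $\beta$ & $\delta$ & $\varepsilon$ & $\theta$\\
\hline
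Boolean & 0 & 0 & 0 & 0 & 0\\
monotone & 1 & 0 & 0 & 0 & 0\\
anti-monotone & 0 & 1 & 0 & 0 & 0\\
V-monotone & 1 & 1 & 0 & 0 & 0\\
free & 1 & 1 & 1 & 0 & 0\\
tensor & 1 & 1 & 0 & 1 & 1\\
\hline
\end{tabular}
\end{center}
The first four rows are the corners of the square $\delta=\varepsilon=\theta=0$. For the fourth one,~\eqref{eq:ode} becomes
\begin{equation}\label{eq:V}
\frac{zF'-F}2=\frac{F'-1}z+\frac1F .
\end{equation}
By~\cite[Section~7]{Dacko}, the V-monotone Gaussian distribution has $F(z)=zS(s)$, where $s=(1-2z^{-2})^{-1/2}$, $S(1)=1$ and $sS'(s)=-(S^2-S+1)/S$. Hence
\[
F'=S+\frac{2(S^2-S+1)}{(z^2-2)S},
\]
and both sides of~\eqref{eq:V} equal $z(S^2-S+1)/((z^2-2)S)$. Thus the V-monotone Gaussian distribution is the member of our family which corresponds to this corner.
\end{example}

Our construction gives no control of traciality. It remains open which of the laws in Theorem~\ref{thm:laws} come from rules that send traces to traces.

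\end{document}
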